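\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Homogeneous Hermitian manifolds and universality of the Hermitian curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

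\begin{document}

\begin{abstract}
We consider the flow of Hermitian metrics by the second Ricci tensor of the Chern connection, which extends the K\"ahler-Ricci flow to non-K\"ahler manifolds. We prove that it is dynamically universal on compact homogeneous complex manifolds: up to an arbitrarily small perturbation, every smooth flow on a closed manifold is a subsystem of the normalized flow of left invariant metrics on some $\SU(3)^N$. In particular the flow has breathers which are not solitons, as well as chaotic singularities, and it admits no entropy of Perelman type. We also show that invariant Chern-Einstein metrics on $\SU(3)$ are not unique.
\end{abstract}

\maketitle

\section{Introduction}

On a compact manifold the Ricci flow has no non-trivial periodic motion. By Perelman's entropy formulas (\cite{Pe}), a solution which returns to its initial metric, up to scaling and diffeomorphisms, is a soliton. In the homogeneous case, finite time singularities are modelled on solitons (\cite{Bo}). This is a basic reason why the K\"ahler-Ricci flow can be used to find canonical metrics, and one would like to know whether it remains true beyond the K\"ahler setting.

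The curvature of the Chern connection of a Hermitian manifold $(M,J,g)$ has the two traces $S^{(1)}_{i\bar j}=g^{p\bar q}R_{i\bar jp\bar q}$ and $S^{(2)}_{i\bar j}=g^{p\bar q}R_{p\bar qi\bar j}$. The metric is called Chern-Einstein when $S^{(2)}$ is a multiple of $g$ (\cite{Ga}, see also \cite{ACS}). The corresponding evolution equation
\begin{equation}\label{hcf}
\frac{\partial}{\partial t}g_t=-S^{(2)}(g_t)
\end{equation}
is strictly parabolic and reduces to the K\"ahler-Ricci flow on K\"ahler metrics. It was considered by Liu and Yang (\cite{LY}) and it is the member without torsion terms of the family of flows introduced by Streets and Tian (\cite{ST}). As in \cite{Po}, we call it the Hermitian curvature flow (HCF). It is also known as the second Chern-Ricci flow, and we refer to \cite{GV} for recent regularity results.

Several relatives of \eqref{hcf} are known to behave like the Ricci flow. The pluriclosed flow is a gradient flow (\cite{ST2}). On complex unimodular Lie groups, left invariant solutions of the particular flow singled out in \cite{ST} subconverge to solitons after normalization (\cite{LPV}). For Ustinovskiy's flow (\cite{U}), the existence and uniqueness of invariant static metrics and the convergence to them are studied in \cite{PP} on a class of compact homogeneous spaces. As for \eqref{hcf} itself, Podest\`a (\cite{Po}) found invariant Chern-Einstein metrics on a class of spaces containing the Calabi-Eckmann manifolds and proved their uniqueness for complex structures close to the standard one. He also observed numerically that the normalized flow may fail to converge to them, even when $S^{(2)}>0$. This leaves the question of what else the flow can do.

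In this paper we show that it can do essentially anything. Given a vector field on a closed manifold $\Sigma$, we construct a left invariant complex structure on a group $\SU(3)^N$ and a family of pairwise non-homothetic left invariant Hermitian metrics, parametrized by $\Sigma$, which is preserved by the normalized HCF. On this family the flow is generated, up to a constant change of speed, by a vector field as close as we wish to the given one. Hence every structurally stable flow occurs. Periodic solutions exist already on $\SU(3)\times\SU(3)$. To our knowledge these are the first compact breathers of a Hermitian curvature flow which are not solitons.

The geometric input consists of two facts. First, for special complex structures $\SU(3)$ has degenerate Chern-Einstein metrics. Second, a deformation of the product complex structure on $\SU(3)^N$ makes the degenerate directions of two factors interact, and the action of the first factor on the second and that of the second on the first can be prescribed independently. The dynamical ideas have several precedents. The realization of vector fields on invariant manifolds of parabolic equations was developed by Pol\'a\v cik (\cite{Pl}) and Vakulenko (\cite{V}). The quadratic system \eqref{network} below is the model for weakly coupled folds of Hoppensteadt and Izhikevich (\cite{HI}). Our statement is analogous to the universality theorems for the Euler equation due to Tao (\cite{Ta}) and Torres de Lizaur (\cite{To}).

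Section 2 contains the equations of the flow for invariant metrics on $\SU(3)^N$ and the study of the Chern-Einstein metrics on $\SU(3)$.

In Section 3 we state our main result, Theorem \ref{main}, and we prove it.

In Section 4 we draw some consequences for breathers, entropies and singularities.

\section{Invariant Hermitian structures on $\SU(3)^N$}

Let $G=\SU(3)^N$ and let $T$ be its diagonal maximal torus, with Lie algebras $\fg$ and $\ft$. The conjugation of $\fg^c$ with respect to $\fg$ is $\bar X=-X^*$. In the $l$-th copy of $\mathfrak{sl}(3,\C)$ we denote by $E^l_1,E^l_2,E^l_3$ the elementary matrices $e_{12},e_{23},e_{13}$ and we put $H^l_\alpha=-[E^l_\alpha,\bar E^l_\alpha]$. Then $H^l_3=H^l_1+H^l_2$ and the vectors $H^l_1,H^l_2$ form a basis of $\sqrt{-1}\,\ft$.

Every complex structure on the vector space $\ft$ extends to an integrable left invariant complex structure $J$ on $G$ with
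$$\fg^{10}=\ft^{10}\oplus\bigoplus_{l,\alpha}\C E^l_\alpha$$
(see \cite{Sa}). We denote by $\cJ_N\cong \mathrm{GL}(2N,\R)/\mathrm{GL}(N,\C)$ the set of these structures. They are also invariant under right translations by $T$, and $(G,J)$ is a compact, simply connected, non-K\"ahler homogeneous manifold of complex dimension $4N$. We identify $\ft^{10}$ with $\C^N$ and we put $Z^l_\alpha=(H^l_\alpha)^{10}\in\C^N$. Thus
\begin{equation}\label{conf}
\{Z^l_1,Z^l_2\}_{l=1,\dots,N}\ \text{ is a real basis of }\C^N,\qquad Z^l_3=Z^l_1+Z^l_2 .
\end{equation}
Conversely, any vectors satisfying \eqref{conf} determine an element of $\cJ_N$, for which $\ft^{01}$ is the kernel of the complex linear map $H^l_\alpha\mapsto Z^l_\alpha$. The resulting map onto $\cJ_N$ is open.

Let $\cM(J)$ be the set of Hermitian metrics on $(G,J)$ which are invariant under left translations by $G$ and right translations by $T$. For $h\in\cM(J)$ the summands of $\fg^{10}$ above are orthogonal, since they have different weights. So $h$ is described by $3N$ real numbers $u^l_\alpha$ and a positive Hermitian matrix $P$, where
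$$y^l_\alpha=e^{u^l_\alpha}=h(E^l_\alpha,\bar E^l_\alpha)^{-1},\qquad h(V,\bar W)=W^*P^{-1}V\quad (V,W\in\C^N).$$
We are interested in the normalized flow
\begin{equation}\label{nhcf}
h'=h-S^{(2)}(h),
\end{equation}
whose equilibria are the Chern-Einstein metrics with constant $1$. Its right hand side is invariant when $h$ is, so it defines a vector field on $\cM(J)$. For $y\in\R^3$ with positive entries we set
\begin{gather*}
f_1(y)=2y_1-y_2+y_3+\frac{y_2y_3}{y_1},\qquad f_2(y)=-y_1+2y_2+y_3+\frac{y_1y_3}{y_2},\\
f_3(y)=y_1+y_2+2y_3-\frac{y_2y_3}{y_1}-\frac{y_1y_3}{y_2}.
\end{gather*}

\begin{proposition}\label{equations}
On $\cM(J)$ the flow \eqref{nhcf} is given by
\begin{equation}\label{ode}
(u^l_\alpha)'=f_\alpha(y^l)-1-(y^l_\alpha)^2\,(Z^l_\alpha)^*P^{-1}Z^l_\alpha,\qquad P'=\Gamma(u)-P,
\end{equation}
where $\Gamma(u)=\sum_{l,\alpha}(y^l_\alpha)^2Z^l_\alpha(Z^l_\alpha)^*$. The non-zero eigenvalues of $S^{(1)}(h)$ with respect to $h$ are $2y^l_1,\,2y^l_2,\,4y^l_3$, for $l=1,\dots,N$.
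\end{proposition}

\begin{proof}
On left invariant fields the Chern connection is a linear map $\Lambda:\fg^c\to\mathrm{End}(\fg^{10})$. As in \cite[Section 3]{Po}, the conditions on the torsion and on the metric give
$$\Lambda(\bar V)W=[\bar V,W]^{10},\qquad \Lambda(V)=-\Lambda(\bar V)^\dagger\qquad(V,W\in\fg^{10}),$$
where $\dagger$ is the adjoint with respect to $h$. The curvature is $R(X,Y)=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y])$. Since $\ad(\ft)$ preserves $\fg^{10}$ and is skew-Hermitian, $\Lambda=\ad$ on $\ft^c$. Hence $R(V,\bar V)=0$ for $V\in\ft^{10}$.

We now fix a factor, omit the index $l$ and put $A_\alpha=\Lambda(\bar E_\alpha)$. Then
\begin{equation}\label{curv}
R(E_\alpha,\bar E_\alpha)=A_\alpha A_\alpha^\dagger-A_\alpha^\dagger A_\alpha+\ad H_\alpha .
\end{equation}
We have $A_\alpha E_\alpha=Z_\alpha$, $A_1E_3=-E_2$ and $A_2E_3=E_1$. In all other cases $A_\alpha$ kills the root vectors, and it kills $\ft^{10}$.

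The endomorphism associated with $S^{(2)}$ is the sum over all factors of $\sum_\alpha y_\alpha R(E_\alpha,\bar E_\alpha)$. The terms $y_\alpha\ad H_\alpha$ give the linear part of $f_\beta$ on $E_\beta$. The relation $A_1E_3=-E_2$ contributes $y_1y_3/y_2$ on $E_2$ and its opposite on $E_3$. Likewise $A_2E_3=E_1$ contributes $y_2y_3/y_1$ on $E_1$ and its opposite on $E_3$. Finally $A_\alpha E_\alpha=Z_\alpha$ contributes $-y_\alpha^2Z_\alpha^*P^{-1}Z_\alpha$ on $E_\alpha$ and $y_\alpha^2Z_\alpha Z_\alpha^*P^{-1}$ on $\ft^{10}$. Thus this endomorphism is $f_\alpha(y)-y_\alpha^2Z_\alpha^*P^{-1}Z_\alpha$ on $E_\alpha$ and $\Gamma(u)P^{-1}$ on $\ft^{10}$. As $y$ and $P$ describe the inverse metric, \eqref{ode} follows. The last claim follows by taking the trace in \eqref{curv}.
\end{proof}

All the equilibria of \eqref{ode} lie on the submanifold $\{P=\Gamma(u)\}$. At the points of this submanifold the vector field is
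\begin{equation}\label{static}
(u^l_\alpha)'=f_\alpha(y^l)-1-\frac12\frac{\partial F}{\partial u^l_\alpha},\qquad P'=0,\qquad\text{where } F=\log\det\Gamma(u).
\end{equation}

\begin{remark}
If the form $\sum f_\alpha(y^l)\,du^l_\alpha$ had a primitive $\Psi$, then \eqref{ode} would be a gradient flow of $\Psi-\sum u^l_\alpha-\frac12\tr(P^{-1}\Gamma)-\frac12\log\det P$. The form is not closed, and this enters our proof through Proposition \ref{fold}(c).
\end{remark}

We now take $N=1$ and write $z_\alpha$ for $Z_\alpha$. We normalize $z_3=1$ and consider the complex structures with $\im z_1>0$. These are parametrized by $\nu=(\nu_1,\nu_2)$, where
$$\nu_1=\log|z_1/z_2|,\qquad \nu_2=\log|z_1z_2| .$$
In the coordinates $\xi=(u,\log P)\in\R^4$ the system \eqref{ode} becomes $\xi'=V(\xi,\nu)$, namely
\begin{equation}\label{one}
u_\alpha'=f_\alpha(y)-1-s_\alpha,\qquad(\log P)'=s_1+s_2+s_3-1,\qquad s_\alpha:=y_\alpha^2|z_\alpha|^2/P .
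\end{equation}
Since $f_1+f_2+f_3=2y_1+2y_2+4y_3$, at an equilibrium we have $y_1+y_2+2y_3=2$. So we can write
$$y=\big((1-c)(1+\tau),\ (1-c)(1-\tau),\ c\big),$$
and the equations $s_\alpha=f_\alpha-1$ read
\begin{equation}\label{s}
s_1=3(1-c)\tau+c\,\frac{1-\tau}{1+\tau},\qquad s_2=-3(1-c)\tau+c\,\frac{1+\tau}{1-\tau},\qquad s_3=1-2c\,\frac{1+\tau^2}{1-\tau^2}.
\end{equation}
Conversely, for $(c,\tau)$ near $(\frac37,0)$ we define $s$ by \eqref{s} and we put $P=y_3^2/s_3$ and $|z_\alpha|^2=Ps_\alpha/y_\alpha^2$. At $(\frac37,0)$ we get
$$y=\tfrac17(4,4,3),\qquad s=\tfrac17(3,3,1),\qquad |z_1|^2=|z_2|^2=\tfrac{27}{16}.$$
The numbers $|z_1|,|z_2|,1$ are therefore the sides of a non-degenerate triangle. In this way we obtain an analytic surface of pairs $(\xi,\nu)$ with $V(\xi,\nu)=0$.

On this surface $\nu_1$ is odd and $\nu_2$ is even in $\tau$. With $\varrho=3/c-5$, formulas \eqref{s} give
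\begin{align*}
\log\frac{s_1}{y_1^2}&=\log\frac{c}{(1-c)^2}+(\varrho-2)\tau+\Big(3-\frac{\varrho^2}2\Big)\tau^2+\Big(\frac{\varrho^3}3-2\varrho-\frac83\Big)\tau^3+O(\tau^4),\\
\log\frac{s_3}{y_3^2}&=\log\frac{1-2c}{c^2}-\frac{4c}{1-2c}\,\tau^2+O(\tau^4).
\end{align*}
We put $\gamma=c-\frac37$ and $\lambda=\nu_2-\log\frac{27}{16}$. Then
$$\nu_1=\tau\Big(-\frac{49}3\gamma-4\tau^2+\dots\Big),\qquad \lambda=\frac{49}2\gamma+13\tau^2+\dots,$$
where the dots stand for terms of order at least two in $(\gamma,\tau^2)$. So $(\lambda,\tau)$ are coordinates on the surface, and
\begin{equation}\label{cusp}
\gamma=\frac2{49}(\lambda-13\tau^2)+\dots,\qquad \nu_1=\tau\Big(-\frac23\lambda+\frac{14}3\tau^2+\dots\Big),
\end{equation}
up to terms of order at least two in $(\lambda,\tau^2)$. From now on $\partial_\tau$ is taken at fixed $\lambda$. The equation $\partial_\tau\nu_1=0$ defines an analytic curve $\lambda=21\tau^2+O(\tau^4)$. We call it the \emph{fold curve} and we parametrize it by $\tau$. We also write $\one=(1,1,1)$.

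\begin{proposition}\label{fold}
At the points of the fold curve with $|\tau|$ small, the following hold.
\begin{itemize}
\item[a)] The linearization $L=\partial_\xi V$ has the simple eigenvalue $0$, with eigenvector $\hat e=\partial_\tau\xi$, and no other eigenvalue on the imaginary axis.
\item[b)] Let $a$ be the linear form with $a\circ L=0$ and $a(\hat e)=1$. Then $a(\partial_{\nu_1}V)\neq0$. If $\tau\ne0$, then also $a\big(\partial^2_\xi V(\hat e,\hat e)\big)\neq0$.
\item[c)] Let $e,\beta\in\R^3$ be the $u$-components of $\hat e$ and of $a$. Then $e=2\beta=(1,-1,0)$ at $\tau=0$, and $\det(\one,e,\beta)$ has a simple zero at $\tau=0$.
\end{itemize}
\end{proposition}

\begin{proof}
a) Let $D=(\partial f_\alpha/\partial u_{\alpha'})$. At an equilibrium, \eqref{one} gives
$$L=\begin{pmatrix}D-2\diag(s)&s\\ 2s^t&-1\end{pmatrix},\qquad\text{so that}\qquad
L|_{\tau=0}=\frac17\begin{pmatrix}-1&-1&6&3\\-1&-1&6&3\\4&4&-2&1\\6&6&2&-7\end{pmatrix}.$$
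The eigenvalues of the last matrix are $0,1,-\frac67,-\frac{12}7$. Differentiating $V=0$ along the surface, we get $L\hat e+(\partial_\tau\nu_1)\,\partial_{\nu_1}V=0$. Hence $L\hat e=0$ on the fold curve. By \eqref{cusp} we have $\partial_\tau c=-\frac{52}{49}\tau+O(\tau^3)$ there, and so
\begin{equation}\label{e}
e=\Big(1+\frac67\tau,\ -1+\frac67\tau,\ -\frac{52}{21}\tau\Big)+O(\tau^2).
\end{equation}
In particular $\hat e\neq0$, and (a) follows by continuity of the eigenvalues.

b) The form $a$ depends analytically on $\tau$. At $\tau=0$ we have $a=\frac12(du_1-du_2)$ and $\partial_{\nu_1}V=(-\frac37,\frac37,0,0)$, which proves the first claim. Differentiating $V=0$ twice, we find on the fold curve
$$a\big(\partial^2_\xi V(\hat e,\hat e)\big)=-(\partial^2_\tau\nu_1)\,a(\partial_{\nu_1}V),$$
and $\partial_\tau^2\nu_1=28\tau+O(\tau^3)$ by \eqref{cusp}.

c) Only the last claim remains to be proved. Let $K=D-2\diag(s)+2ss^t$, so that $L(v,2s\cdot v)=(Kv,0)$ for $v\in\R^3$. Then $\ker K=\R e$ and $\beta^tK=0$. Moreover $\one^tK=\one^tD=(2y_1,2y_2,4y_3)$. The vector
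$$w=\Big(-\frac1{1-c},-\frac1{1-c},\frac1c\Big)=\Big(-\frac74,-\frac74,\frac73\Big)+O(\tau^2)$$
therefore satisfies $\one\cdot Kw=\beta\cdot Kw=0$, while $Kw\neq0$. It follows that $e\cdot Kw$ is the product of $\det(\one,e,\beta)$ and a non-vanishing analytic function of $\tau$.

As $Ke=0$, we have $e\cdot Kw=e\cdot\Delta w$, where $\Delta=K-K^t=D-D^t$. Up to $O(\tau^2)$,
\begin{gather*}
\Delta_{12}=y_1-y_2+\frac{y_2y_3}{y_1}-\frac{y_1y_3}{y_2}=-\frac47\tau,\\
\Delta_{13}=y_3-y_1+\frac{y_1y_3}{y_2}=\frac27(1+\tau),\qquad
\Delta_{23}=y_3-y_2+\frac{y_2y_3}{y_1}=\frac27(1-\tau).
\end{gather*}
Hence $\Delta w=(\frac23+\frac53\tau,\ \frac23-\frac53\tau,\ 1)+O(\tau^2)$, and \eqref{e} yields
\[
e\cdot Kw=\Big(\frac{10}3+\frac87-\frac{52}{21}\Big)\tau+O(\tau^2)=2\tau+O(\tau^2).\qedhere
\]
\end{proof}

\section{The normalized flow and the main Theorem}

Two Hermitian metrics on a complex manifold will be called \emph{homothetic} if a biholomorphism takes one of them to a constant multiple of the other. Our main result is the following.

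\begin{theorem}\label{main}
Let $\Sigma$ be a closed smooth manifold, let $k\geq1$ and let $\cU$ be a non-empty open set of $C^k$ vector fields on $\Sigma$.
\begin{itemize}
\item[a)] There exist $N$, a constant $\rho>0$ and a non-empty open subset of $\cJ_N$ with the following property. For every $J$ in this subset there are a vector field $Y\in\cU$ and a $C^{k+1}$ embedding $\iota:\Sigma\to\cM(J)$ such that
$$h_t=\iota(x(\rho t))$$
solves the normalized flow \eqref{nhcf} on $(\SU(3)^N,J)$ whenever $x(t)$ is an integral curve of $Y$. The metrics in $\iota(\Sigma)$ are pairwise non-homothetic and have $S^{(2)}>0$.
\item[b)] If $\Sigma$ is a circle and $\cU$ is the set of nowhere vanishing vector fields, then one can take $N=2$.
\item[c)] For $J$ in a non-empty open subset of $\cJ_1$, the manifold $(\SU(3),J)$ has at least three pairwise non-homothetic invariant Chern-Einstein metrics.
\end{itemize}
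\end{theorem}

We first collect what we need about invariant manifolds. From now on $\Sigma$, $k$ and $\cU$ are fixed.

\begin{definition}
A smooth vector field $X$ on an open subset of a Euclidean space \emph{carries} $\cU$ if there are a compact domain $\mathcal K$, an integer $r\geq k+1$ and a constant $\rho>0$ with the following property. For every $C^r$ vector field $W$ which is close enough to $X$ in $C^r(\mathcal K)$, there are a $C^{k+1}$ embedding $\iota:\Sigma\to\mathcal K$ and $Y\in\cU$ with $W\circ\iota=\rho\,d\iota(Y)$.
\end{definition}

This condition is open, and it is not affected by a change of coordinates or by multiplying $X$ by a positive constant. We use the persistence theorem for normally hyperbolic invariant manifolds (\cite{F1}, \cite{HPS}, \cite{F2}) in two standard cases.
\begin{itemize}
\item[(P1)] Let a closed submanifold be invariant and $r$-normally hyperbolic for a smooth vector field $X$. Then every vector field which is $C^{r+1}$-close to $X$ near it is tangent to a $C^r$ submanifold which is $C^r$-close to it.
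\item[(P2)] Let $X(x,b)=(0,Q(x,b))$ be a smooth vector field on $\R^d\times\R^m$. Suppose that $Q$ vanishes on the graph of a smooth map $\varphi_0:\R^d\to\R^m$, and that $\partial_bQ$ has no eigenvalue on the imaginary axis there. Let $\mathcal B\subset\R^d$ be a closed ball and let $r\geq1$. Then every vector field $W$ which is $C^{r+1}$-close to $X$ on a suitable compact set is tangent to the graph of a $C^r$ map $\varphi_W:\mathcal B\to\R^m$, and $\varphi_W\to\varphi_0$ in $C^r(\mathcal B)$ as $W\to X$.
\end{itemize}

\begin{lemma}\label{reduction}
Let $X_\delta=(\delta B(x,b,\delta),\,Q(x,b,\delta))$ be a smooth family of vector fields, defined on any given compact subset of $\R^d\times\R^m$ for small $\delta$, such that $X_0$ is as in {\rm(P2)}. If the reduced field $x\mapsto B(x,\varphi_0(x),0)$ carries $\cU$, then $X_\delta$ carries $\cU$ for all small $\delta>0$. The embedded copies of $\Sigma$ lie in the graphs given by {\rm(P2)}, over a ball which does not depend on $\delta$.
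\end{lemma}

\begin{proof}
Let $\mathcal K$ and $r$ be the data of the reduced field, and choose a ball $\mathcal B\supset\mathcal K$. Let $W=(W^x,W^b)$ be $\delta^2$-close to $X_\delta$ in the $C^{r+1}$ norm on the compact set of (P2). For small $\delta$ the field $W$ is tangent to the graph of $\varphi_W$, where in the coordinate $x$ it is $W^x(x,\varphi_W(x))$. After division by $\delta$, this converges in $C^r(\mathcal B)$ to the reduced field as $\delta\to0$, uniformly in $W$.
\end{proof}

\subsection{The proof of the main Theorem}

We start with (c). By \eqref{cusp}, for small $\lambda>0$ the function $\tau\mapsto\nu_1$ has three simple zeros near $0$. Hence it takes every sufficiently small value $\nu_1\neq0$ three times. Since the function is odd, the three solutions have different values of $|\tau|$. By Proposition \ref{equations}, the ratio of the two smallest positive eigenvalues of $S^{(1)}$ is $(1+|\tau|)/(1-|\tau|)$. So the three metrics are pairwise non-homothetic.

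The proof of (a) and (b) goes through the following systems. We call \emph{network} a system on $\R^N$ of the form
\begin{equation}\label{network}
x_l'=x_l^2+\mu_l+\sum_{l'=1}^NM_{ll'}x_{l'},
\end{equation}
together with a partition $\{1,\dots,N\}=I_+\cup I_-$ such that $M_{ll'}=0$ whenever $l\neq l'$ lie in the same part. We show that networks are universal, and then that every network is a reduced field of \eqref{ode}.

\begin{lemma}\label{universal}
Some network carries $\cU$. In the case {\rm(b)} of Theorem \ref{main}, there is such a network with $N=2$.
\end{lemma}

\begin{proof}
Choose a smooth $Y_0\in\cU$, embed $\Sigma$ in some $\R^d$ and let $\pi$ be the nearest point projection of a tubular neighborhood. For a large constant $C$, the submanifold $\Sigma$ is $(k+1)$-normally hyperbolic for the field $Y_0(\pi(x))-C(x-\pi(x))$. By (P1) this field carries $\cU$. By approximation, so does a polynomial field $X=(X_1,\dots,X_d)$.

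Fix an odd number $m$ with $2^m\geq\deg X$. The polynomials of degree at most $2^m$ are spanned by the $2^m$-th powers of affine functions. So we can write
$$X_i(x)-x_i^2=\sum_n c_{in}\,\ell_n(x)^{2^m}$$
with finitely many affine functions $\ell_n$. For each $n$ and for $j=1,\dots,m$ we introduce two new variables $b^\pm_{nj}$. Given $\delta>0$, we put
$$\sigma_{n0}=\ell_n(x),\qquad \sigma_{nj}=\frac{b^+_{nj}+b^-_{nj}}{2\delta},\qquad \omega_{nj}=\frac{b^+_{nj}-b^-_{nj}}2,$$
and we consider the system
$$x_i'=x_i^2+\sum_nc_{in}\sigma_{nm},\qquad (b^\pm_{nj})'=(b^\pm_{nj})^2+\delta^{-1}\big(-b^\pm_{nj}\pm\sigma_{n,j-1}\big).$$
As $m$ is odd, this is a network in which $I_-$ labels the variables $b^\pm_{nj}$ with $j$ odd. After multiplication by $\delta$, in the coordinates $(x,\omega,\sigma)$ it becomes
$$x_i'=\delta\Big(x_i^2+\sum_nc_{in}\sigma_{nm}\Big),\quad
\omega_{nj}'=-\omega_{nj}+\sigma_{n,j-1}+2\delta^2\sigma_{nj}\omega_{nj},\quad
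\sigma_{nj}'=-\sigma_{nj}+\omega_{nj}^2+\delta^2\sigma_{nj}^2 .$$
For $\delta=0$ the equilibria form the graph $\omega_{nj}=\ell_n^{2^{j-1}}$, $\sigma_{nj}=\ell_n^{2^j}$. The linearization in $(\omega,\sigma)$ is triangular, with $-1$ on the diagonal. The reduced field is $X$, and Lemma \ref{reduction} proves the first claim.

For the second claim we take the network
$$x_1'=x_1^2+(1-\vartheta)x_1-2x_2,\qquad x_2'=x_2^2+x_1-(1+\vartheta)x_2 .$$
In the coordinates $v=x_1-x_2$, $w=x_2$ it reads
$$v'=-\vartheta v-w+v^2+2vw,\qquad w'=v-\vartheta w+w^2 .$$
At $\vartheta=0$ there is a Hopf bifurcation, whose cubic coefficient is $\frac14\neq0$ by \cite[formula (3.4.11)]{GH}. Hence for small $\vartheta>0$ there is a hyperbolic periodic orbit, and (P1) applies.
\end{proof}

Next we describe the interaction of two factors. Given a complex structure $(z_1,z_2,z_3)$ on $\SU(3)$, we consider the following functions of $u\in\R^3$:
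$$p=\sum_\alpha y_\alpha^2|z_\alpha|^2,\qquad q=\sum_\alpha y_\alpha^2z_\alpha^2,\qquad \zeta=\frac qp,\qquad \chi=(1-|\zeta|^2)\,p .$$
For two copies of $\SU(3)$, labelled by $i$ and $j$, and for $\kappa\in\C$, we put
\begin{equation}\label{Phi}
\Phi_\kappa(u^i,u^j)=|\kappa|\Big(\frac{\chi_i}{p_j}+\frac{\chi_j}{p_i}\Big)-2\re\big(\kappa\,\zeta_i\bar\zeta_j\big).
\end{equation}

\begin{lemma}\label{coupling}
Arbitrarily close to $0$ there is an open interval $\mathcal I$ of positive numbers with the following property. Take the complex structures and the points $u^i,u^j$ on the fold curve, with parameters $\tau_i,\tau_j\in\mathcal I$. Let $e_i,\beta_i$ and $e_j,\beta_j$ be the vectors of Proposition \ref{fold}, seen as directions in the variables $u^i$ and $u^j$. Then the map
$$\C\ni\kappa\longmapsto\big(\partial_{\beta_i}\partial_{e_j}\Phi_\kappa,\ \partial_{e_i}\partial_{\beta_j}\Phi_\kappa\big)\in\R^2$$
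is surjective.
\end{lemma}

\begin{proof}
The map has the form $\kappa\mapsto\mathcal A\kappa+|\kappa|\,b$, where $b\in\R^2$ and $\mathcal A$ is real linear. By the contraction principle it is surjective if $\mathcal A$ is invertible and $|\mathcal A^{-1}b|<1$. This condition is open in $(\tau_i,\tau_j)$, so it is enough to check it for $\tau_i=\tau_j=\tau$ small and positive.

At $\tau=0$ the triangle with sides $z_1,z_2,z_3$ is isosceles. Hence $p$ and $|q|$, and therefore $\chi$, are symmetric in $u_1,u_2$, while $e$ and $\beta$ are multiples of $(1,-1,0)$. So the derivatives of $p$ and $\chi$ along $e$ and $\beta$ are $O(\tau)$, and $b=O(\tau^2)$.

On the other hand,
$$\mathcal A\kappa=-2\big(\re(\kappa\psi),\ \re(\kappa\bar\psi)\big),\qquad \psi=\partial_\beta\zeta\cdot\overline{\partial_e\zeta},$$
so that $|\det\mathcal A|=8\,|\re\psi\,\im\psi|$. The point $\zeta$ has barycentric coordinates $y_\alpha^2|z_\alpha|^2/p$ with respect to the three points $z_\alpha^2/|z_\alpha|^2$. These are distinct points of the unit circle, because the $z_\alpha$ are pairwise independent over $\R$. Thus $d\zeta:\R^3\to\C$ is surjective with kernel $\R\one$. It follows that $\re\psi>0$ at $\tau=0$, and that $\im\psi$ is a non-vanishing multiple of $\det(\one,e,\beta)$. By Proposition \ref{fold}(c) we get $\|\mathcal A^{-1}\|=O(1/\tau)$, hence $\mathcal A^{-1}b=O(\tau)$.
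\end{proof}

In view of Lemma \ref{universal}, the next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{realization}
If a network on $\R^N$ carries $\cU$, then the conclusion of Theorem \ref{main}{\rm(a)} holds with this $N$.
\end{proposition}

\begin{proof}
Let the network be \eqref{network}. The indices $i$ and $j$ will range over $I_+$ and $I_-$ respectively.

\smallskip\noindent\emph{The complex structure.}
We choose distinct $\tau_1,\dots,\tau_N\in\mathcal I$, and we denote by $(\xi_l^o,\nu^{l,o})$ the corresponding points of the fold curve. By Proposition \ref{fold}(b) we can rescale $\hat e_l$ and $a_l$, and with them $e_l$ and $\beta_l$, so that
\begin{equation}\label{normal}
a_l(\hat e_l)=1,\qquad \tfrac12\,a_l\big(\partial_\xi^2V(\hat e_l,\hat e_l)\big)=1 .
\end{equation}
This does not affect the surjectivity in Lemma \ref{coupling}. So there are $\kappa_{ij}\in\C$ with
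\begin{equation}\label{choice}
-\tfrac12\,\partial_{\beta_i}\partial_{e_j}\Phi_{\kappa_{ij}}=M_{ij},\qquad
-\tfrac12\,\partial_{e_i}\partial_{\beta_j}\Phi_{\kappa_{ij}}=M_{ji}.
\end{equation}
Choose $v_{ij}\in\C$ with $\bar v_{ij}^{\,2}=\kappa_{ij}$, and let $\mathbf b_1,\dots,\mathbf b_N$ be the standard basis of $\C^N$. For $\nu=(\nu^1,\dots,\nu^N)$ near $\nu^o=(\nu^{1,o},\dots,\nu^{N,o})$, let $z^l_\alpha$ be the numbers determined by $\nu^l$, and put
\begin{equation}\label{Z}
Z^i_\alpha=z^i_\alpha\,\mathbf b_i+\varepsilon\,\bar z^i_\alpha\sum_jv_{ij}\mathbf b_j,\qquad
Z^j_\alpha=\bar z^j_\alpha\,\mathbf b_j+\varepsilon\,z^j_\alpha\sum_iv_{ij}\mathbf b_i .
\end{equation}
For small real $\varepsilon$ these vectors satisfy \eqref{conf}. With $\delta=\varepsilon^2$ we have
$$\Gamma_{ii}=p_i+\delta\sum_j|\kappa_{ij}|\,p_j,\qquad \Gamma_{jj}=p_j+\delta\sum_i|\kappa_{ij}|\,p_i,\qquad \Gamma_{ij}=\varepsilon\,(\bar v_{ij}q_i+v_{ij}q_j).$$
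The off-diagonal entries with both indices in the same part are $O(\delta)$. Changing the sign of $\varepsilon$ amounts to changing the signs of the vectors $\mathbf b_j$ and of the vectors $Z^j_\alpha$. In particular $F=\log\det\Gamma$ is even in $\varepsilon$, and
\begin{equation}\label{F}
F=\sum_l\log\Gamma_{ll}-\sum_{i,j}\frac{|\Gamma_{ij}|^2}{p_ip_j}+O(\delta^2)
=\sum_l\log p_l+\delta\sum_{i,j}\Phi_{\kappa_{ij}}(u^i,u^j)+O(\delta^2).
\end{equation}

\smallskip\noindent\emph{The equilibrium.}
For $\varepsilon\neq0$ we use the coordinates $w=(\xi_1,\dots,\xi_N,\theta,\Theta)$ on the space of metrics. Here $\xi_l=(u^l,\log P_{ll})$, the vector $\theta$ collects the entries $P_{ll'}$ with $l<l'$ in the same part, and $\Theta_{ij}=P_{ij}/\varepsilon$. In these coordinates the field \eqref{ode} extends analytically to $\varepsilon=0$ for small $\theta$. By the symmetry just noted it is even in $\varepsilon$, so it is an analytic family $\cV(w,\nu,\delta)$. For $\delta=0$ it reads
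\begin{equation}\label{limit}
\xi_l'=V(\xi_l,\nu^l)+O(|\theta|^2),\qquad \theta'=-\theta,\qquad \Theta_{ij}'=-\Theta_{ij}+\bar v_{ij}q_i+v_{ij}q_j .
\end{equation}
For $\nu=\nu^o$ this system has an equilibrium $w^o$ with $\xi_l=\xi^o_l$ and $\theta=0$. Its linearization $\mathcal L_0$ at $w^o$ is block triangular. By Proposition \ref{fold}(a), $0$ is a semisimple eigenvalue of $\mathcal L_0$ of multiplicity $N$, and there is no other eigenvalue on the imaginary axis. The kernel has a basis $\mathbf e_1,\dots,\mathbf e_N$, where $\mathbf e_l$ has $\xi_l$-component $\hat e_l$, while its other $\xi$-components and its $\theta$-component vanish. We regard $a_l$ as a linear form in $w$ which depends only on $\xi_l$. Then $a_l(\mathbf e_{l'})$ is $1$ for $l=l'$ and $0$ otherwise, and the image of $\mathcal L_0$ is $\bigcap_l\ker a_l$.

By Proposition \ref{fold}(b) the numbers $k_l=a_l(\partial\cV/\partial\nu^l_1)$ are not zero. So $(w,\nu)\mapsto\cV(w,\nu,0)$ is a submersion at $(w^o,\nu^o)$, and there is an analytic curve $(w(\delta),\nu(\delta))$ through this point with $\cV(w(\delta),\nu(\delta),\delta)=0$. Let
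$$\mathcal L(\delta)=\mathcal L_0+\delta\mathcal L_1+O(\delta^2)$$
be the linearization at this equilibrium. We claim that
\begin{equation}\label{claim}
a_l(\mathcal L_1\mathbf e_{l'})=M_{ll'}\qquad\text{for } l\neq l' .
\end{equation}
In the coordinates $w$ the submanifold $\{P=\Gamma(u)\}$ is a graph over $u$ which depends analytically on $(\nu,\delta)$, and it contains $w(\delta)$. Let $\mathbf e_{l'}(\delta)$ be its tangent vector at $w(\delta)$ whose $u$-component is $e_{l'}$ in the factor $l'$ and zero in the others. Then $\mathbf e_{l'}(0)=\mathbf e_{l'}$. As $a_l\circ\mathcal L_0=0$, we get
$$a_l\big(\mathcal L(\delta)\mathbf e_{l'}(\delta)\big)=\delta\,a_l(\mathcal L_1\mathbf e_{l'})+O(\delta^2).$$
By \eqref{static} the left hand side equals $-\frac12\partial_{\beta_l}\partial_{e_{l'}}F$. By \eqref{F} and \eqref{choice} this is $\delta M_{ll'}+O(\delta^2)$, also when $l$ and $l'$ lie in the same part. This proves \eqref{claim}.

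\smallskip\noindent\emph{The reduced field.}
Given $n\in\R^N$, we take the parameter $\nu$ obtained from $\nu(\delta)$ by adding $\delta^2n_l$ to each $\nu^l_1$. We also rescale the variables by $w=w(\delta)+\delta\eta$. Taylor's formula gives
\begin{equation}\label{scaled}
\eta'=\mathcal L_0\eta+\delta\Big(\mathcal L_1\eta+\frac12\partial_w^2\cV(\eta,\eta)+\sum_ln_l\frac{\partial\cV}{\partial\nu^l_1}\Big)+O(\delta^2),
\end{equation}
where the derivatives are taken at $(w^o,\nu^o,0)$. The right hand side is analytic in $(\eta,\delta)$, for $\eta$ in any bounded set and $\delta$ small. We write $\eta=\sum_lx_l\mathbf e_l+b$, with $x_l=a_l(\eta)$ and $b$ in the image of $\mathcal L_0$. Then \eqref{scaled} is a family as in Lemma \ref{reduction}, with $\varphi_0=0$. By \eqref{normal}, \eqref{limit} and \eqref{claim}, its reduced field is
$$x_l'=x_l^2+m_lx_l+\sum_{l'\neq l}M_{ll'}x_{l'}+k_ln_l,$$
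where $m_l=a_l(\mathcal L_1\mathbf e_l)$ does not depend on $n$. Translating each $x_l$ by $\frac12(M_{ll}-m_l)$ replaces $m_l$ by $M_{ll}$ and otherwise changes only the constant terms. As $k_l\neq0$, we can then choose $n$ so that the constant terms are the $\mu_l$. The reduced field is now the given network.

By Lemma \ref{reduction}, for a small fixed $\delta>0$ the field \eqref{ode} carries $\cU$. This field depends smoothly on the vectors $Z^l_\alpha$. Hence we obtain $Y$ and $\iota$ for all the complex structures in an open subset of $\cJ_N$.

\smallskip\noindent\emph{The metrics.}
We take $\delta$, and then the open subset, small enough. The metrics in $\iota(\Sigma)$ are then close to a product of Chern-Einstein metrics with constant $1$, so they have $S^{(2)}>0$. On the fold curve we have
$$(2y_1,\,2y_2,\,4y_3)=\Big(\frac87(1+\tau),\ \frac87(1-\tau),\ \frac{12}7\Big)+O(\tau^2),$$
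and the $\tau_l$ are small, positive and distinct. By Proposition \ref{equations}, the $2N$ smallest positive eigenvalues of $S^{(1)}$ are therefore the numbers $2y^l_1,2y^l_2$, and they are arranged in the same strict order for all the metrics in $\iota(\Sigma)$. Consequently two homothetic metrics in $\iota(\Sigma)$ have the same values of $u^l_1-u^l_2$ for every $l$.

Now $\iota(\Sigma)$ lies in a graph $b=\varphi(x)$ over a fixed ball, with $\varphi$ small in $C^1$. On this graph the map $x\mapsto\delta^{-1}(u^l_1-u^l_2)_l$ is, up to an additive constant, $C^1$-close to a diagonal linear map, which is invertible by \eqref{e}. So it is injective, and the two metrics coincide.
\end{proof}

\section{Breathers and singularities}

We return to the unnormalized flow. The tensor $S^{(2)}$ does not change when the metric is multiplied by a constant. Hence a solution $h_t$ of \eqref{nhcf} which is defined for all $t\in\R$ gives the ancient solution
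\begin{equation}\label{ancient}
g_t=|t|\,h_{-\log|t|},\qquad t<0,
\end{equation}
of \eqref{hcf}. If $h_t$ stays in a compact subset of $\cM(J)$, then $g_t$ shrinks to a point as $t\to0$ and its curvature is $O(1/|t|)$. In other words the singularity is of Type I. We call a solution a \emph{soliton} if all its metrics are homothetic, and a \emph{breather} if this holds for its metrics at two different times.

\begin{theorem}\label{consequences}
The Hermitian curvature flow \eqref{hcf} has the following properties.
\begin{itemize}
\item[i)] For $J$ in a non-empty open subset of $\cJ_2$, there is a shrinking breather on $(\SU(3)\times\SU(3),J)$ which is not a soliton.
\item[ii)] On these manifolds there is no function $\mu(g,s)$ of a Hermitian metric and a positive number such that $\mu(Cg,Cs)=\mu(g,s)$ for all $C>0$, and such that $\mu(g_t,t_0-t)$ is monotone along the flow and constant only on solitons.
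\item[iii)] For some $N$ and for $J$ in a non-empty open subset of $\cJ_N$, the normalized flow has a compact invariant set in $\cM(J)$ with positive topological entropy and with infinitely many pairwise non-homothetic periodic orbits. Moreover there is a Type I singularity which has uncountably many pairwise non-homothetic blow-up limits, none of which is a soliton.
\end{itemize}
\end{theorem}

\begin{proof}
i) Theorem \ref{main}(b) gives a periodic solution $h_t$ whose metrics are not all homothetic. If $\log C>0$ is its period, then \eqref{ancient} satisfies $g_{Ct}=Cg_t$.

ii) Along this solution $\mu(g_t,-t)$ would be monotone and invariant under $t\mapsto Ct$, hence constant.

iii) Let $\Sigma$ be the unit tangent bundle of a closed hyperbolic surface, and let $\cU$ be a small $C^1$ neighborhood of the geodesic vector field. Every $Y\in\cU$ is Anosov and orbit equivalent to the geodesic flow (see \cite{KH}). So it has no zeros, it has positive entropy and infinitely many periodic orbits, and it has a dense forward orbit. Theorem \ref{main}(a) gives the first claim.

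Let $h_t$ correspond to a dense forward orbit, and consider the parabolic rescalings
$$C\,g_{t/C}=|t|\,h_{\log C-\log|t|}$$
of \eqref{ancient}. Their limits along sequences $C\to\infty$ are exactly the solutions \eqref{ancient} defined by the integral curves of $Y$. There are uncountably many orbits, none of them is a point, and the metrics in $\iota(\Sigma)$ are pairwise non-homothetic.
\end{proof}

\begin{remark}
The flows of Streets and Tian have the form $g'=-S^{(2)}+Q$, where $Q$ is a linear combination of the natural quadratic expressions in the torsion. They also preserve $\cM(J)$, and carrying $\cU$ is an open condition. So Theorem \ref{consequences} holds for all these flows when the coefficients of $Q$ are small enough. We make no claim about the particular choices of $Q$ in \cite{ST}, \cite{ST2} and \cite{U}. We also note that the invariant manifolds we have constructed are of saddle type, since $\mathcal L_0$ has $N$ unstable directions, which rescale the factors. Our results therefore concern the possible behaviour of the flow, rather than that of a generic solution.
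\end{remark}

\end{document}
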